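# The Donsker–Varadhan theorem for arbitrary Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the empirical measures of every Markov chain, on any measurable space and with any initial law, satisfy the weak large deviation principle in the τ-topology. The rate at ν is the Donsker–Varadhan functional if the chain can visit every finite family of ν-positive sets, and is infinite otherwise. We deduce the same result in the weak topology for all strong Feller chains and all chains with locally bounded densities, prove a conjecture of Daures, and characterize the full principle in the τ-topology. The method also applies to the extended Laplace principle of Lacker and Eckstein. It gives necessary and sufficient conditions for that principle, and the exact rate for Wasserstein-robust chains.

## 1. Introduction

Let $X_0,X_1,\dots$ be a Markov chain on a measurable space $E$, with kernel $\pi$ and initial law $\mu$. Write $\nu f=\int f\,d\nu$ and
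$$L_n=\frac1n\sum_{t<n}\delta_{X_t},\qquad I(\nu)=\sup_u\ \nu(u-\log \pi e^u),$$
where $u$ ranges over bounded measurable functions.

The τ-topology on the set $\mathcal P(E)$ of probability measures is generated by the *basic sets* $\{\lambda:\lambda f\in O\}$, where $f:E\to\mathbb R^d$ is bounded and measurable and $O$ is open. A *weak* large deviation principle (LDP) consists of the lower bound for open sets and the upper bound for compact sets. A *full* LDP has the upper bound for closed sets. For nonmeasurable events, lower bounds refer to inner probability and upper bounds to outer probability. A rate function is *good* if its sublevel sets are compact.

### 1.1 Previous results

Donsker and Varadhan [9] proved the LDP with rate $I$ under continuity, irreducibility and recurrence assumptions. The best subsequent results cover three classes of chains.

* **Irreducible chains.** For a $\psi$-irreducible chain, the lower bound holds at every $\nu\ll\psi$. See de Acosta [1] and his monograph [2]. See also Wu [18] for essential irreducibility, and Liu and Wu [15].
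* **Countable discrete spaces.** Jiang and Wu [12] proved the weak LDP without irreducibility. The rate is $I$ on measures carried by a totally ordered family of accessible communicating classes, and is infinite elsewhere. Daures [6] gave another proof.
* **Chains on $\mathbb R^d$ with densities.** Daures [7] proved a weak LDP without irreducibility. He assumes that the density is positive on an open set and satisfies a uniformity condition, and he makes two further assumptions on the communicating classes. The rate function is not identified there. He conjectures that it equals $I$ on his admissible set.

Lacker [14] extended Sanov's theorem by replacing relative entropy with a general convex penalty. Eckstein [10] did the same for Markov chains. His lower bound requires irreducibility, an invariant law, joint convexity and absolute continuity. For his main application, Wasserstein-robust chains, his upper and lower bounds concern different models and have different rates.

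### 1.2 Results for Markov chains

**Definition.** A measure $\nu\in\mathcal P(E)$ is *admissible* if
$$\mathbb P_\mu(X\text{ visits each of }A_1,\dots,A_k)>0$$
for every finite family of measurable sets with all $\nu(A_i)>0$. Set $J(\nu)=I(\nu)$ if $\nu$ is admissible, and $J(\nu)=\infty$ otherwise.

If $\nu$ is not admissible, then $L_n$ almost surely never enters some neighbourhood $\{\lambda:\lambda(A_i)>0\ \forall i\}$ of $\nu$. Our main theorem says that this is the only obstruction to the Donsker–Varadhan lower bound.

**Theorem 1.** *For every measurable space $E$, kernel $\pi$, initial law $\mu$ and $\nu\in\mathcal P(E)$,*
$$\inf_G\liminf_n\frac1n\log\mathbb P_\mu(L_n\in G)=\inf_G\limsup_n\frac1n\log\mathbb P_\mu(L_n\in G)=-J(\nu),\tag{1}$$
*where $G$ ranges over the basic neighbourhoods of $\nu$. Hence $L_n$ satisfies the weak LDP in the τ-topology with rate $J$.*

When $E$ is Polish, call a compact set $K\subset E$ *regular* if there is $m\ge1$ such that
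$$\inf_j\ \inf_{W\supset K\text{ open}}\ \sup_{x\in W}\pi^m(x,B_j\cap W)=0\qquad\text{for all Borel sets }B_j\downarrow\emptyset .$$

**Theorem 2.** *Let $E$ be Polish. If $\sup\{\nu(K):K\text{ regular}\}=1$, then (1) also holds with weak neighbourhoods.*

*In particular, suppose that some $\pi^m$ is strong Feller, or has a density that is locally bounded on $E\times E$ with respect to a locally finite measure. Then for every initial law, $L_n$ satisfies the weak LDP in the weak topology with rate $J$. The LDP is full if $L_n$ is exponentially tight.*

This implies Daures's conjecture under his general assumptions (§6.1).

**Theorem 3.** *For every $E,\pi,\mu$, the following are equivalent.*

1. *The upper bound holds for all τ-closed sets with some good rate function.*
2. *Whenever $B_j\downarrow\emptyset$ and $\delta>0$, we have $\lim_j\limsup_n\frac1n\log\mathbb P_\mu(L_n(B_j)\ge\delta)=-\infty$.*
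3. *The full LDP holds in the τ-topology with rate $J$, and $J$ is good.*

*They hold for every $\mu$ if, for some $m$, $\sup_x\pi^m(x,B_j)\to0$ whenever $B_j\downarrow\emptyset$.*

Conditions like the second are familiar from the theory of upper bounds [2, 18]. What is new is that a matching lower bound always exists. For instance, the one-sided bound $\pi^m(x,\cdot)\le M\lambda$, for a probability measure $\lambda$, suffices for the full LDP.

Theorem 1 contains the irreducible lower bound, because every $\nu\ll\psi$ is admissible for a $\psi$-irreducible chain. Its two restrictions cannot be removed. The full LDP can fail even for irreducible countable chains [3, 5]. In the weak topology, the weak LDP can fail for a Feller chain on a compact space: take the doubling map of the circle, started at a point whose empirical measures do not converge.

**Example.** Let $X_{t+1}=\max(X_t,\xi_{t+1})$, where $X_0,\xi_1,\xi_2,\dots$ are independent and uniform on $(0,1)$. There is no transition density, and no two states communicate. A stationary nondecreasing path is constant, so Lemma 8 below gives $I(\nu)=\int\log(1/x)\,\nu(dx)$. The admissible measures are exactly the absolutely continuous ones.

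### 1.3 Results for general penalties

Let $E$ be Polish and let $c:E\times\mathcal P(E)\to[0,\infty]$ be Borel. Assume that $c(x,\pi(x))\le b<\infty$ for some Borel kernel $\pi$. Let $c_0:\mathcal P(E)\to[0,\infty]$ be finite somewhere.

For $P\in\mathcal P(E^n)$, let $p_t$ be the conditional law of $X_{t+1}$ given $X_0,\dots,X_t$. For bounded $F$ with $F\circ L_n$ Borel, put
$$\beta_n(P)=c_0(P\circ X_0^{-1})+\mathbb E^P\sum_{t\le n-2}c(X_t,p_t),\qquad V_n(F)=\sup_P\Big\{\mathbb E^PF(L_n)-\frac{\beta_n(P)}n\Big\},$$
$$I(\nu)=\inf_{q:\ \nu q=\nu}\int c(x,q(x))\,\nu(dx).$$
Up to an additive constant, this includes the setting of [10], where $V_n(F)$ is written $\frac1n\rho_n(nF\circ L_n)$. Define
$$\theta(A_1,\dots,A_k)=\sup\{P(X\text{ visits each }A_i):\ n\ge1,\ \beta_n(P)<\infty\}.$$
Call $\nu$ *admissible* if $\theta>0$ for every finite family of $\nu$-positive Borel sets, and *surely admissible* if $\theta=1$ for every such family. Define $J$ as before.

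A *test function* is a map $F(\lambda)=\varphi(\lambda f)$, where $f:E\to\mathbb R^d$ is bounded and Borel and $\varphi$ is bounded and continuous. We use the following conditions.

* **(C)** Each $c(x,\cdot)$ is convex and weakly lower semicontinuous.
* **(T₀)** For all $C$ and all $B_j\downarrow\emptyset$, $\lim_j\limsup_n\sup\{\mathbb E^PL_n(B_j):\beta_n(P)\le Cn\}=0$.
* **(T)** For all $C,\varepsilon>0$ there is a τ-compact $K\subset\mathcal P(E)$ such that $\limsup_n\sup\{P(L_n\notin G):\beta_n(P)\le Cn\}\le\varepsilon$ for every basic $G\supset K$.
* **(Z)** Every admissible $\nu$ with $I(\nu)<\infty$ is surely admissible.

Empty suprema in (T₀) and (T) are zero. By Dini's theorem, (T) implies (T₀).

**Theorem 4.**

(a) *If $\nu$ is surely admissible and $F$ is τ-lower semicontinuous, then $\liminf V_n(F)\ge F(\nu)-I(\nu)$.*

(b) *Under (C) and (T₀), $\lim V_n(F)$ exists for every test function. For Lipschitz $\varphi$ it is given by formula (10).*

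(c) *Assume (C). There is a τ-good rate function $J'$ with $\lim V_n(F)=\sup(F-J')$ for all test functions if and only if (T) and (Z) hold. In that case one can take $J'=J$, and $\limsup V_n(F)\le\sup(F-J)$ for all τ-upper semicontinuous $F$.*

(d) *If (C) holds, $E$ is compact and $c$ is jointly lower semicontinuous, then $\limsup V_n(F)\le\sup(F-I)$ for all weakly upper semicontinuous $F$.*

Part (d) is a variant of Eckstein's upper bound, included for the applications in §6.

### 1.4 Method

The classical proof of the lower bound perturbs an optimal stationary chain to make it ergodic, which requires irreducibility. We leave it nonergodic, and cut the space into finitely many cells on which its ergodic averages are nearly constant. Admissibility supplies a finite path through all the cells. In each cell we insert a long stationary excursion.

The key point is that an excursion does not damage the chain's ability to complete the path. We express this by showing that the limiting value function is excessive, and therefore constant along stationary paths. Excessive functions play a related role for linear payoffs in Markov decision theory [16, 19].

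## 2. The limiting value function

We treat two settings together.

* **(I)** $E$ is any measurable space, $c(x,p)=R(p\,|\,\pi(x))$ and $c_0=R(\cdot\,|\,\mu)$, where $R$ is relative entropy. Here $b=0$ and $V_n(F)=\frac1n\log\mathbb E_\mu e^{nF(L_n)}$.
* **(II)** The setting of §1.3. Here value functions are only required to be universally measurable.

A bounded measurable function $w$ is *excessive* if $pw\le w(x)$ whenever $c(x,p)<\infty$.

A *stationary pair* $(\nu,q)$ consists of a probability measure and a kernel with $\nu q=\nu$, such that $h(x):=c(x,q(x))$ is measurable, finite and $\nu$-integrable. Requiring finiteness everywhere is harmless, since $q$ can be replaced by $\pi$ on a null set. Let $Q_x$ and $Q_\nu$ be the laws of the $q$-chain.

For $g\in L^1(\nu)$, Hopf's ergodic theorem [13] states that $m^{-1}\sum_{t<m}q^tg$ converges $\nu$-a.e. and in $L^1(\nu)$. We denote the limit by $\bar g$. It satisfies $\nu\bar g=\nu g$.

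**Lemma 5.** *Let $(\nu,q)$ be a stationary pair, $g$ bounded and measurable, and $w$ excessive. Then $Q_\nu$-a.s., $m^{-1}\sum_{t<m}g(X_t)\to\bar g(X_0)$ and $w(X_t)=w(X_0)$ for all $t$.*

*Proof.* The Birkhoff limit $Y$ of the averages is shift invariant. Hence $\bar g(X_t)=\mathbb E[Y\,|\,X_0,\dots,X_t]\to Y$ in $L^1$. By stationarity, $\mathbb E|Y-\bar g(X_0)|=\mathbb E|Y-\bar g(X_t)|\to0$.

Next, $qw\le w$ and $\nu qw=\nu w$ give $qw=w$ a.e. Therefore $\mathbb E(w(X_1)-w(X_0))^2=2\nu(w^2)-2\nu(w\,qw)=0$. ∎

Fix a measurable $f:E\to\mathbb R^d$ with $|f|\le1$, Borel in (II). Fix a bounded $\ell$-Lipschitz function $\varphi$, and let $F(\lambda)=\varphi(\lambda f)$. Define
$$v^n_0(x,z)=\varphi(z),\qquad v^n_{m+1}(x,z)=\sup_p\Big\{\int v^n_m\Big(y,z+\frac{f(x)}n\Big)p(dy)-\frac{c(x,p)}n\Big\}.\tag{2}$$
In (I), the Gibbs variational formula gives
$$v^n_m(x,z)=\frac1n\log\mathbb E_x\exp\Big(n\varphi\Big(z+\frac1n\sum_{t<m}f(X_t)\Big)\Big),$$
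which is measurable. In (II), $v^n_m$ is upper semianalytic, hence universally measurable [4, Props. 7.47 and 7.48].

For every $p\in\mathcal P(E)$,
$$V_n(F)\ge\int v^n_n(x,0)\,p(dx)-c_0(p)/n.$$
In (I) this is the Gibbs inequality. In (II) it follows by choosing universally measurable near-maximizers in (2) [4, Prop. 7.50].

By induction on $m$, the function $v^n_m(x,\cdot)$ is $\ell$-Lipschitz, and
$$|v^n_{m+1}-v^n_m|\le(\ell+b)/n,\qquad \inf\varphi-bm/n\le v^n_m\le\sup\varphi.\tag{3}$$
For $s\ge0$ put
$$U(x,s,z)=\liminf_n v^n_{\lfloor sn\rfloor}(x,z).$$
Then $U(x,0,z)=\varphi(z)$. Also $U$ is $\ell$-Lipschitz in $z$ and $(\ell+b)$-Lipschitz in $s$. By Fatou's lemma,
$$\liminf_nV_n(F)\ge\int U(x,1,0)\,p(dx)\qquad\text{whenever }c_0(p)<\infty.\tag{4}$$

**Lemma 6.** *Each $U(\cdot,s,z)$ is excessive. For each stationary pair $(\nu,q)$ there is a $\nu$-null set $N$ such that*
$$U(x,s+r,z)\ge U(x,s,z+r\bar f(x))-r\bar h(x)\qquad(x\notin N,\ s,r\ge0,\ z\in\mathbb R^d).\tag{5}$$

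*Proof.* By (2) and (3),
$$v^n_m(x,z)\ge\int v^n_m(y,z)\,p(dy)-\frac{2\ell+b+c(x,p)}n.$$
Fatou's lemma now gives excessivity.

Let $Y_m=\sum_{t<m}f(X_t)$. Apply Lemma 5 for rational $(s,z)$ and use continuity. For $\nu$-a.e. $x$ we obtain, $Q_x$-a.s.,
$$Y_m/m\to\bar f(x),\qquad U(X_m,\cdot,\cdot)=U(x,\cdot,\cdot)\ \text{ for all }m.\tag{6}$$

By continuity it suffices to prove (5) a.e. for fixed rational $s$, $z$ and $r>0$. Set
$$e_j(y)=\sup_{n\ge j}\ \sup_{|z'-z|\le r}\big(U(y,s,z')-v^n_{\lfloor sn\rfloor}(y,z')\big)^+ .$$
These functions are bounded and measurable. They decrease to zero pointwise, because the ball is compact and all the functions of $z'$ involved are $\ell$-Lipschitz. Since $\nu\bar e_j=\nu e_j\to0$, we also have $\bar e_j\downarrow0$ a.e.

Fix $x$ outside all these null sets, and fix $j$ and $\delta>0$. For large $n$, let $m_n$ minimize $q^me_j(x)$ over the integers $m\in[rn,(r+\delta)n]$. The average over this window tends to $\bar e_j(x)$, so $\limsup_n q^{m_n}e_j(x)\le\bar e_j(x)$.

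Use the kernel $q$ for $m_n$ steps in (2), and then apply (6). For $n\ge j$,
$$\begin{aligned}v^n_{\lfloor sn\rfloor+m_n}(x,z)&\ge\mathbb E^{Q_x}v^n_{\lfloor sn\rfloor}\Big(X_{m_n},z+\frac{Y_{m_n}}n\Big)-\frac1n\sum_{t<m_n}q^th(x)\\&\ge U(x,s,z+r\bar f(x))-q^{m_n}e_j(x)-\ell\,\mathbb E^{Q_x}\Big|\frac{Y_{m_n}}n-r\bar f(x)\Big|-\frac1n\sum_{t<m_n}q^th(x).\end{aligned}$$
Letting $n\to\infty$ and using (3), we get
$$U(x,s+r,z)+(\ell+b)\delta\ge U(x,s,z+r\bar f(x))-\bar e_j(x)-\ell\delta-(r+\delta)\bar h(x).$$
Finally let $\delta\to0$ and $j\to\infty$. ∎

Write $[k]=\{1,\dots,k\}$ and $\varphi_\eta=\inf\{\varphi(z):|z-\nu f|\le\eta\}$.

**Proposition 7.** *Given a stationary pair $(\nu,q)$, the function $f$, and $\eta>0$, there are $\nu$-positive sets $A_1,\dots,A_k$ with the following property. For every $\varphi$ there are a $\nu$-null set $N$ and excessive functions $w_S$, $S\subset[k]$, such that*
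$$w_\emptyset=U(\cdot,1,0),\qquad w_{[k]}\equiv\varphi_\eta-\nu h,\qquad w_S\ge\inf\varphi-b-\nu h,$$
$$w_S\ge w_{S\cup\{i\}}\quad\text{on }A_i\setminus N.\tag{7}$$

*Proof.* Up to a null set, partition $E$ into cells $E_1,\dots,E_k$ of masses $\alpha_i=\nu(E_i)>0$, on each of which $\bar f$ has oscillation at most $\eta$. Let $a_i$ and $\kappa_i$ be the $\nu$-averages of $\bar f$ and $\bar h$ over $E_i$. The set $A_i=E_i\cap\{\bar h\le\kappa_i\}$ has positive measure, and $|\bar f-a_i|\le\eta$ on it.

Let $\alpha_S$, $a_S$ and $\kappa_S$ be the sums over $i\in S$ of $\alpha_i$, $\alpha_ia_i$ and $\alpha_i\kappa_i$. For $S=[k]$ they equal $1$, $\nu f$ and $\nu h$. Define
$$w_S(x)=\inf_{|z-a_S|\le\eta\alpha_S}U(x,1-\alpha_S,z)-\kappa_S.$$
The infimum can be taken over a countable set, so $w_S$ is excessive. The first three assertions follow from the definition and (3).

For (7), let $i\notin S$, $x\in A_i\setminus N$ and $|z-a_S|\le\eta\alpha_S$. By (5),
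$$U(x,1-\alpha_S,z)\ge U(x,1-\alpha_{S\cup\{i\}},z+\alpha_i\bar f(x))-\alpha_i\kappa_i.$$
The point $z+\alpha_i\bar f(x)$ lies within $\eta\alpha_{S\cup\{i\}}$ of $a_{S\cup\{i\}}$, which proves (7). ∎

We use Proposition 7 through the following observation. Let $(w_S)$ be any family of excessive functions satisfying (7). Consider any process with $c(X_t,p_t)<\infty$ a.s., and let
$$S_t=\{i:X_s\in A_i\setminus N\text{ for some }s<t\}.$$
Since $S_{t+1}$ is determined by $X_0,\dots,X_t$,
$$w_{S_t}(X_t)\ge w_{S_{t+1}}(X_t)\ge\mathbb E\big[w_{S_{t+1}}(X_{t+1})\,\big|\,X_0,\dots,X_t\big].$$
Therefore
$$\mathbb E\,w_\emptyset(X_0)\ge\mathbb E\,w_{S_t}(X_t)\qquad\text{for all }t.\tag{8}$$

## 3. Proof of Theorem 1

The next lemma goes back to [9]. We include a proof that needs no assumption on $E$.

**Lemma 8.** *In setting (I), every stationary pair satisfies $\nu h\ge I(\nu)$. If $I(\nu)<\infty$, equality holds for some stationary pair $(\nu,q)$.*

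*Proof.* For the first claim, integrate the Gibbs inequality $h\ge qu-\log\pi e^u$.

For the second, let $\sigma=\nu\otimes\pi$. Let $\mathcal K$ be the set of probability densities $g\in L^1(\sigma)$ with $\int g\log g\,d\sigma\le I(\nu)$. It contains $1$ and is convex, closed and uniformly integrable. Hence it is weakly compact. It suffices to find $g\in\mathcal K$ such that both marginals of $g\sigma$ equal $\nu$. We can then take $q(x,dy)=g(x,y)\pi(x,dy)$ outside a null set.

Suppose there is no such $g$. By the Hahn–Banach theorem there are $\varepsilon>0$ and bounded measurable $u,v$ such that $w(x,y)=v(x)+u(y)-\nu(u+v)$ satisfies
$$\int gw\,d\sigma\le-\varepsilon\qquad\text{for all }g\in\mathcal K.$$
For $t\ge0$ let $\Lambda(t)=\log\int e^{tw}d\sigma$. By Jensen's inequality,
$$\Lambda(t)\ge\nu(\log\pi e^{tu}-tu)\ge-I(\nu).$$
The density $e^{tw-\Lambda(t)}$ has entropy $t\Lambda'(t)-\Lambda(t)$. So if $\Lambda'(t)\le0$, this density lies in $\mathcal K$, and then $\Lambda'(t)\le-\varepsilon$.

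Now $\Lambda'(0)\le-\varepsilon$ and $\Lambda'$ is continuous. It follows that $\Lambda'\le-\varepsilon$ on $[0,\infty)$. This contradicts $\Lambda\ge-I(\nu)$. ∎

**Upper bound in (1).** If $\nu$ is not admissible, some basic neighbourhood has probability zero for every $n$.

Otherwise let $a<I(\nu)$, and choose $u$ so that $G=\{\lambda:\lambda(u-\log\pi e^u)>a\}$ contains $\nu$. The variable $\exp\sum_{t<n}\big(u(X_{t+1})-\log\pi e^u(X_t)\big)$ has mean one. Hence $\mathbb P_\mu(L_n\in G)\le e^{2\|u\|_\infty-na}$.

**Lower bound in (1).** Let $\nu$ be admissible with $I(\nu)<\infty$, and take $q$ from Lemma 8. We may assume that $G=\{\lambda:|\lambda f-\nu f|<2\eta\}$ with $|f|\le1$.

Fix $M>I(\nu)$. Choose a Lipschitz $\varphi\le0$ that equals $0$ when $|z-\nu f|\le\eta$ and equals $-M$ when $|z-\nu f|\ge2\eta$. Proposition 7 gives functions $w_S$ with $w_{[k]}\equiv-I(\nu)$.

Fix $a<-I(\nu)$. We claim that the indicators $1_{\{w_S>a\}}$ are also excessive. Suppose that $c(x,p)<\infty$ and $p(w_S>a)>0$. Then $\pi(x,\{w_S>a\})>0$. Conditioning $\pi(x)$ on this set gives a measure $p'$ with $c(x,p')<\infty$. Hence $w_S(x)\ge p'w_S>a$, which proves the claim.

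These indicators satisfy (7). So (8), applied under $\mathbb P_\mu$, gives
$$\mu(w_\emptyset>a)\ge\mathbb P_\mu(S_t=[k]).$$
The sets $A_i\setminus N$ are $\nu$-positive, so by admissibility the right side is positive for large $t$.

Apply (4) with $p=\mu(\cdot\,|\,w_\emptyset>a)$ and let $a\uparrow-I(\nu)$. This yields
$$\liminf_n\frac1n\log\big(\mathbb P_\mu(L_n\in G)+e^{-nM}\big)\ge\liminf_nV_n(F)\ge-I(\nu).$$
Since $M>I(\nu)$, this proves (1).

Finally, $J$ is lower semicontinuous, because $I$ is and the nonadmissible measures form an open set. The upper bound for compact sets follows from (1) by taking finite subcovers. ∎

## 4. Proofs of Theorems 2 and 3

Suppose that $\sup_{x\in W}\pi^m(x,B)\le\eta\le1$. Then
$$\mathbb P_\mu\big(\#\{t<n:X_t\in W,\ X_{t+m}\in B\}\ge\delta n\big)\le2^n\eta^{\delta n/m}.\tag{9}$$
Indeed, at least $\delta n/m$ of these times lie in one residue class modulo $m$. By the Markov property, any given such set of times has probability at most $\eta^{\delta n/m}$. There are at most $2^n$ such sets.

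**Proof of Theorem 2.** Weak neighbourhoods are τ-neighbourhoods, so the lower bound follows from Theorem 1.

For the upper bound it suffices to show the following. Given a basic $G\ni\nu$ and $M>0$, there is a weak neighbourhood $G'$ of $\nu$ with $\mathbb P_\mu(L_n\in G'\setminus G)=O(e^{-nM})$. By taking finite intersections, we may assume that $G=\{|\lambda f-\nu f|<10\delta\}$ for a real Borel function $f$ with $|f|\le1$.

Choose a regular $K$, with exponent $m$, such that $\nu(K)>1-\delta$. Choose $\eta>0$ with $2\eta^{\delta/m}\le e^{-M}$. On bounded Borel functions define the seminorm
$$\|g\|_*=\nu|g|+\inf_{W\supset K\text{ open}}\ \sup_{x\in W}\pi^m(|g|1_W)(x).$$
If $g_j\to g$ boundedly and pointwise, then $\|g_j-g\|_*\to0$. To see this, apply regularity to $B_j=\bigcup_{i\ge j}\{|g_i-g|>\varepsilon\}$. Thus the $\|\cdot\|_*$-closure of $C_b(E)$ is closed under bounded pointwise limits, and so contains every bounded Borel function.

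We can therefore choose a continuous $g$ with $|g|\le1$ and an open $W\supset K$ such that
$$\nu|f-g|<\delta,\qquad\sup_{x\in W}\pi^m(x,B)\le\eta,\quad\text{where }B=W\cap\{|f-g|>\delta\}.$$
The set $G'=\{\lambda:\lambda(W)>1-\delta,\ |\lambda g-\nu g|<\delta\}$ is weakly open and contains $\nu$.

Let $n\ge2m/\delta$. Suppose that $L_n\in G'$ and that the event in (9) does not occur. Then $L_n(B)\le2\delta+m/n$, so
$$L_n|f-g|\le\delta+2(3\delta+m/n)\le8\delta.$$
Hence $L_n\in G$. By (9), $\mathbb P_\mu(L_n\in G'\setminus G)\le e^{-nM}$, as required.

In the two special cases, every compact $K$ is regular. If $\pi^m$ is strong Feller, the open sets $\{\pi^m(\cdot,B_j)<\varepsilon\}$ increase to $E$, so one of them contains $K$. If the density is locally bounded, $K$ has an open neighbourhood $W$ of finite reference measure such that the density is bounded on $W\times W$. The weak and full LDPs follow from (1) by [8, Theorem 4.1.11 and Lemma 1.2.18]. ∎

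**Proof of Theorem 3.** The implication 3⇒1 is trivial.

For 1⇒2, note that the closed sets $\{\lambda:\lambda(B_j)\ge\delta\}$ decrease to $\emptyset$. So they eventually miss any given compact sublevel set.

For 2⇒3, embed $\mathcal P(E)$ in the compact space $\widehat{\mathcal P}$ of finitely additive probabilities, with the topology of setwise convergence. Put $J=\infty$ on $\widehat{\mathcal P}\setminus\mathcal P(E)$. We claim that for every $\xi\in\widehat{\mathcal P}$ and $a<J(\xi)$, some neighbourhood $G$ of $\xi$ satisfies
$$\limsup_n\frac1n\log\mathbb P_\mu(L_n\in G)\le-a.$$
For $\xi\in\mathcal P(E)$ this is Theorem 1. Otherwise there are $B_j\downarrow\emptyset$ and $\delta>0$ with $\xi(B_j)>\delta$ for all $j$. We then take $G=\{\lambda(B_j)>\delta\}$ with $j$ large.

If $A\subset\mathcal P(E)$ is τ-closed, its closure in $\widehat{\mathcal P}$ is compact and meets $\mathcal P(E)$ exactly in $A$. A finite subcover gives the upper bound for $A$.

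If $\xi$ lies in the closure of $\{J\le a\}$, then by Theorem 1 every neighbourhood of $\xi$ has lower exponential rate at least $-a$. By the claim, $J(\xi)\le a$. Thus $\{J\le a\}$ is compact.

The last assertion follows from (9) with $W=E$. ∎

## 5. Proof of Theorem 4

### 5.1 Part (a)

Take $P$ with $\beta_n(P)<\infty$ and extend it by one step of $\pi$. Combine (4), (8) and Proposition 7, and then take the supremum over $P$ and $n$. For $F(\lambda)=\varphi(\lambda f)$ we obtain
$$\liminf_nV_n(F)\ge\theta\,\varphi_\eta+(1-\theta)(\inf\varphi-b)-\nu h,\qquad\theta=\theta(A_1\setminus N,\dots,A_k\setminus N).\tag{$*$}$$
If $\nu$ is surely admissible, then $\theta=1$.

Let $F$ be bounded and τ-lower semicontinuous, and let $\varepsilon>0$. Then $F$ dominates a function $\varphi(\lambda f)$ with $\varphi$ bounded and Lipschitz and $\varphi_\eta\ge F(\nu)-\varepsilon$ for some $\eta>0$. Let $\varepsilon\to0$ and take the infimum of $\nu h$ over $q$. ∎

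### 5.2 Duality

Call bounded Borel functions $(u,g)$ a *dual pair* if $c(x,p)\ge pu-g(x)$ for all $x$ and $p$. The next lemma is a form of the duality for weak transport costs [11].

**Lemma 9.** *Under (C), $I(\nu)=\sup\nu(u-g)$ over all dual pairs. Under the hypotheses of (d), continuous dual pairs suffice.*

*Proof.* The inequality $\ge$ is immediate. For the converse, let
$$\Gamma(\lambda)=\inf\Big\{\int c(x,q(x))\,\nu(dx):\nu q=\lambda\Big\}.$$
This function is convex and finite at $\nu\pi$. We show that it is weakly lower semicontinuous.

Suppose that $\nu q_j\to\lambda$ and that each $q_j$ has cost at most $s$. Embed $E$ in a compact metric space $\bar E$, and embed $\mathcal P(\bar E)$ affinely and homeomorphically in $\ell^2$. The $q_j$ are then bounded in $L^2(\nu;\ell^2)$. By Mazur's lemma, some convex combinations $\tilde q_j$ of $\{q_i:i\ge j\}$ converge a.e. in $\mathcal P(\bar E)$ to a kernel $q$.

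We have $\nu q=\lambda$. So $q(x,E)=1$ a.e., and the convergence takes place in $\mathcal P(E)$. By (C) and Fatou's lemma, $q$ has cost at most $s$. This proves lower semicontinuity.

The Fenchel–Moreau theorem and measurable selection now give
$$I(\nu)=\Gamma(\nu)=\sup_{u\in C_b(E)}\nu(u-g_u),\qquad g_u(x)=\sup_p\{pu-c(x,p)\}.$$
The function $g_u$ is bounded and universally measurable. So it has a bounded Borel majorant that equals it $\nu$-a.e. Under the hypotheses of (d), $g_u$ is upper semicontinuous, and hence is a decreasing limit of continuous functions. ∎

We will also use the following remark. Since $V_n(F)\ge-\|F\|_\infty-b-o(1)$, laws that are $1/n$-optimal for $V_n(F)$ satisfy $\beta_n\le Cn$ for large $n$, with $C=2\|F\|_\infty+b+1$.

### 5.3 Part (b)

By uniform approximation and scaling, we may assume that $\varphi$ is Lipschitz and $|f|\le1$. Call a bounded function $\Psi(x,s,z)$ on $E\times[0,1]\times\mathbb R^d$ a *supersolution* if:

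* it is excessive in $x$, and $\Psi(x,0,z)\ge\varphi(z)$;
* it is $C^2$ in $(s,z)$, with first and second derivatives bounded uniformly in $x$;
* the functions $H_{s,z}=f\cdot\nabla_z\Psi(\cdot,s,z)-\partial_s\Psi(\cdot,s,z)$ satisfy $\nu H_{s,z}\le I(\nu)$ for all $\nu,s,z$.

We prove that
$$\lim_nV_n(F)=\inf_{\Psi\text{ supersolution}}\ \sup_{p:\,c_0(p)<\infty}\int\Psi(x,1,0)\,p(dx).\tag{10}$$

*The right side is at most $\liminf V_n(F)$.* Average $U(x,s+s',z+z')$ against a smooth probability density supported in $\{0<s'<\varepsilon,\ |z'|<\varepsilon\}$, and add $(2\ell+b)\varepsilon$. Call the result $\Psi$. It has the first two properties, and $U\le\Psi\le U+2(2\ell+b)\varepsilon$.

For every stationary pair, $\Psi$ inherits (5) and (6). Differentiating (5) at $r=0$ gives
$$\bar f\cdot\nabla_z\Psi-\partial_s\Psi\le\bar h\qquad\nu\text{-a.e.}$$
By (6), $\nabla_z\Psi$ is constant along stationary paths, so $\nu(f\cdot\nabla_z\Psi)=\nu(\bar f\cdot\nabla_z\Psi)$. Hence $\nu H_{s,z}\le\nu h$. Taking the infimum over $q$ shows that $\Psi$ is a supersolution. Now use (4) and let $\varepsilon\to0$.

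*The right side is at least $\limsup V_n(F)$.* Fix a supersolution $\Psi$. Take $1/n$-optimal laws $P_n$, each extended by one step of $\pi$. Put $s_t=1-t/n$ and $Z_t=n^{-1}\sum_{i<t}f(X_i)$. Since $Z_{t+1}$ is known at time $t$, excessivity and Taylor's formula give
$$\mathbb E\varphi(Z_n)\le\mathbb E\Psi(X_0,1,0)+\frac1n\sum_{t<n}\mathbb EH_{s_t,Z_t}(X_t)+O(1/n).$$
It therefore suffices to prove that
$$\limsup_n\frac1n\sum_{t<n}\mathbb E\big[H_{s_t,Z_t}(X_t)-c(X_t,p_t)\big]\le0.\tag{11}$$

Cut time into $k$ blocks, starting at $t_j=\lfloor jn/k\rfloor$. Cut the unit ball into finitely many Borel cells $D$ of diameter at most $1/k$, and choose $z_D\in D$. In block $j$, on the event $\{Z_{t_j}\in D\}$, the function $H_{s_t,Z_t}$ is uniformly within $O(1/k+1/n)$ of $H=H_{1-j/k,z_D}$. For fixed $j$ and $D$, define
$$\sigma_n(A)=\frac1n\sum_{t_j\le t<t_{j+1}}P_n(X_t\in A,\ Z_{t_j}\in D),\qquad\gamma_n=\frac1n\sum_{t_j\le t<t_{j+1}}\mathbb E\big[c(X_t,p_t);\ Z_{t_j}\in D\big].$$

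Take limits along any free ultrafilter on the integers. Since $\sigma_n\le\mathbb EL_n$, condition (T₀) shows that the setwise limit of $\sigma_n$ is countably additive. If this limit is zero, then $\lim(\sigma_nH-\gamma_n)\le0$.

Otherwise write the limit as $a\nu$, with $a>0$ and $\nu\in\mathcal P(E)$. Comparing $H$ with a bounded Borel majorant that equals it $\nu$-a.e., we get
$$\lim\sigma_nH\le a\,\nu H\le aI(\nu).$$
For every dual pair, conditioning and telescoping give $\gamma_n\ge\sigma_n(u-g)-2\|u\|_\infty/n$. By Lemma 9, $\lim\gamma_n\ge aI(\nu)$.

As the ultrafilter was arbitrary, $\limsup_n(\sigma_nH-\gamma_n)\le0$. Sum over $j$ and $D$, and let $k\to\infty$. This proves (11). ∎

### 5.4 Parts (c) and (d)

**Upper bounds.** Let $\bar c_n=n^{-1}\sum_{t\le n-2}c(X_t,p_t)$. For a dual pair,
$$n\bar c_n\ge nL_n(u-g)-\|u\|_\infty-\|g\|_\infty-\sum_{t\le n-2}\big(u(X_{t+1})-p_tu\big).$$
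The last sum is a martingale with bounded increments. So, uniformly in $P$,
$$\mathbb E^P\big(L_n(u-g)-\bar c_n\big)^+=O(n^{-1/2}).\tag{12}$$

Assume (T). Let $F$ be τ-upper semicontinuous, and let $s>\sup(F-J)$ be real. By Lemma 9, each admissible $\nu$ has a basic neighbourhood on which $F(\lambda)<s+\lambda(u-g)$ for some dual pair. Each nonadmissible $\nu$ has a basic neighbourhood that $L_n$ avoids almost surely under every law of finite cost.

Take $K$ from (T), with $C$ as in §5.2. Cover $K$ by finitely many of these neighbourhoods. Their union $G$ is basic. Let $(u_i,g_i)$ be the dual pairs involved. Under every law of finite cost, almost surely,
$$F(L_n)-\bar c_n\le s+\sum_i\big(L_n(u_i-g_i)-\bar c_n\big)^++(\|F\|_\infty+|s|)\,1_{\{L_n\notin G\}}.$$
By (12), $\limsup V_n(F)\le s+(\|F\|_\infty+|s|)\varepsilon$. Let $\varepsilon\to0$ and then $s\downarrow\sup(F-J)$.

For (d), take $s>\sup(F-I)$ and use continuous dual pairs at every $\nu$. Finitely many weak neighbourhoods cover the compact space $\mathcal P(E)$, and the same argument applies.

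**Sufficiency in (c).** Under (T) and (Z), the upper bound and part (a) give $\lim V_n(F)=\sup(F-J)$ for test functions. It remains to show that $J$ is good. It is lower semicontinuous, by Lemma 9 and because the nonadmissible measures form an open set.

Let $a\ge0$, and take $K$ from (T) with $C=a+1$ and $\varepsilon=1/2$. Suppose that $J(\nu)\le a$ and $\nu\notin K$. Choose a basic $G\supset K$ and a test function $0\le\chi\le1$ with $\chi(\nu)=0$ and $\chi=1$ on $G$. Apply (a) to $-3(a+1)\chi$. For large $n$ this gives laws with $\beta_n\le(a+1)n$ and $P(L_n\in G)\le1/3$, contradicting (T). So $\{J\le a\}\subset K$.

**Necessity of (T).** Suppose the principle holds with a good rate function $J'$. Let $M=C/\varepsilon$ and $K=\{J'\le M\}$. For a basic $G\supset K$, choose a test function $0\le\chi\le1$ that equals $0$ on $K$ and $1$ off $G$. Then $\lim V_n(M\chi)\le0$. If $\beta_n(P)\le Cn$, then
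$$M\,P(L_n\notin G)-C\le V_n(M\chi).$$
This proves (T).

**Necessity of (Z).** Let $\nu$ be admissible with $I(\nu)<\infty$, and let $(\nu,q)$ be a stationary pair. Let $B_1,\dots,B_l$ be $\nu$-positive, and put $G=\{\lambda:\lambda(B_i)>0\ \forall i\}$.

Choose $\eta>0$ and a test function $\chi(\lambda)=\varphi(\lambda f)$ that vanishes off $G$, with $\varphi$ Lipschitz, $0\le\varphi\le1$ and $\varphi_\eta=1$. Apply $(*)$ to $M\varphi$ for all $M\in\mathbb N$. The sets $A_i$ do not depend on $M$, and we can use the union of the countably many null sets. By admissibility, there is then a single $\theta>0$ such that
$$\sup(M\chi-J')\ge\theta M-b-\nu h\qquad\text{for all }M\in\mathbb N.$$
The right side is positive for large $M$, so some $\lambda\in G$ has $J'(\lambda)<\infty$.

Choose a test function $0\le\chi'\le1$ that vanishes off $G$, with $\chi'(\lambda)=1$. Then
$$-J'(\lambda)\le\lim_nV_n\big(M(\chi'-1)\big)\le-M\big(1-\theta(B_1,\dots,B_l)\big).$$
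Letting $M\to\infty$ gives $\theta(B_1,\dots,B_l)=1$. ∎

## 6. Applications

### 6.1 Daures's conjecture

Under the assumptions of the main theorem of [7], the communicating classes are open. The density of $\sum_k2^{-k}\pi^k(x,\cdot)$ is positive at $y$ whenever the class of $x$ leads to the class of $y$.

Let $\nu$ belong to Daures's admissible set $\mathcal A$. Then $\nu$ is absolutely continuous and is carried by a totally ordered family of classes accessible from $\mu$. Given finitely many $\nu$-positive sets, shrink each to a $\nu$-positive subset of a single class. The chain visits these subsets, in the order of their classes, with positive probability. So $\nu$ is admissible in our sense.

Let $K$ be a compact subset of finitely many of these classes. It has an open neighbourhood $W$ whose closure is compact and lies in the same classes. Daures's uniformity assumption, in its form (B′), bounds the transition density at $(x,y)\in W\times W$ by an integrable function of $y$ whenever the class of $x$ leads to that of $y$. At the other pairs the density vanishes. Hence $K$ is regular.

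Such sets $K$ have $\nu$-measure arbitrarily close to one, so Theorem 2 applies at $\nu$.

**Corollary 10.** *The rate function of [7] equals the Donsker–Varadhan functional on $\mathcal A$.*

### 6.2 Checking (Z) and (T)

*Eckstein's hypotheses.* Under conditions (M) and (B.3) of [10], there are an ergodic invariant law $\mu^*$ and an integer $l$ such that $\pi^l(x,\cdot)\ll\mu^*$ for all $x$. Moreover, $I(\nu)<\infty$ implies $\nu\ll\mu^*$ [10, Lemmas 2.4 and 2.5]. The uncontrolled chain therefore visits every $\nu$-positive set almost surely. So Theorem 4(a) contains his lower bound, without his convexity assumption.

*Stability under conditioning implies (Z).* Suppose that $c(x,p)<\infty$ and $p'\le Mp$, for some constant $M$, imply $c(x,p')<\infty$. Suppose the same for $c_0$. Let $P$ have finite cost, and let $H$ be an event with $P(H)>0$.

Under $P(\cdot\,|\,H)$ the initial law has finite cost. The transition laws are bounded by $p_t/P(H\,|\,X_0,\dots,X_t)$, so each step has finite cost almost surely. Switch to $\pi$ at the first step whose cost would exceed $M$. The resulting law has finite cost, and the probability it gives to $H$ tends to one as $M\to\infty$.

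*A criterion for (T).* Suppose that $c(x,p)\ge\Phi(p)-a$, where $\Phi$ is convex with τ-compact sublevel sets. Let $\beta_n(P)\le Cn$, and let $\bar p$ be the average of $p_0,\dots,p_{n-2}$. By convexity and Markov's inequality, $\bar p\in\{\Phi\le a+2C/\varepsilon\}$ with probability at least $1-\varepsilon$. Also $\mathbb E^P|L_nf-\bar pf|=O(n^{-1/2})$ for bounded $f$. This gives (T).

For example, consider Lacker's penalty $c(x,p)=\|dp/d\pi(x)\|_{L^s(\pi(x))}-1$ with $1<s<\infty$, and the analogous $c_0$. Suppose that $\pi(x,\cdot)\le M\lambda$ for a probability measure $\lambda$. Both criteria apply, with $\Phi(p)=M^{1/s-1}\|dp/d\lambda\|_{L^s(\lambda)}$. So the extended Laplace principle holds with rate $J$, without irreducibility.

### 6.3 Robust chains

Let $E$ be a compact metric space. Let $\mathcal U_0$ and $\mathcal U(x)$ be nonempty closed convex subsets of $\mathcal P(E)$, and assume that $\mathcal U$ has closed graph. Let $\mathcal M_n$ be the set of laws on $E^n$ whose initial law lies in $\mathcal U_0$ and which satisfy $p_t\in\mathcal U(X_t)$ a.s. Take
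$$c(x,p)=\min_{\hat p\in\mathcal U(x)}R(p\,|\,\hat p),\qquad c_0(p)=\min_{\hat p\in\mathcal U_0}R(p\,|\,\hat p).$$

**Corollary 11.** (i) *Let $\pi$ be any Feller kernel. Let $\mathcal U(x)$ and $\mathcal U_0$ be the closed first-order Wasserstein balls of radius $r>0$ about $\pi(x)$ and $\mu$. Then for every Borel set $A\subset\mathcal P(E)$, in the weak topology,*
$$-\inf_{A^\circ}I\le\liminf_n\frac1n\log\sup_{P\in\mathcal M_n}P(L_n\in A)\le\limsup_n\frac1n\log\sup_{P\in\mathcal M_n}P(L_n\in A)\le-\inf_{\bar A}I.$$
*Moreover, for every weakly continuous $F$,*
$$\lim_n\sup_{P\in\mathcal M_n}\mathbb E^PF(L_n)=\sup\{F(\nu):\nu q=\nu\text{ for some kernel }q\text{ with }q(x)\in\mathcal U(x)\ \nu\text{-a.e.}\}.$$

(ii) *If $E$ is finite, the large deviation bounds in (i) hold for arbitrary $\mathcal U$ and $\mathcal U_0$, with $J$ in place of $I$.*

*Proof.* The penalty is jointly lower semicontinuous and convex in $p$. The chain rule for relative entropy and measurable selection give
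$$V_n(F)=\frac1n\log\sup_{P\in\mathcal M_n}\mathbb E^Pe^{nF(L_n)};$$
see [10, Lemma 3.1], whose proof uses only that the graph of $\mathcal U$ is Borel.

In (i), let $s=\min(1,r/\operatorname{diam}E)$. Then $(1-s)\pi(x)+s\delta_y\in\mathcal U(x)$ for all $x$ and $y$. So there are laws in $\mathcal M_n$ that visit $k$ given points with conditional probability at least $s^k$ in each block of $k$ steps. These laws have zero cost, so every $\nu$ is surely admissible.

Apply Theorem 4(a) to $F=-M(1-1_{A^\circ})$ and Theorem 4(d) to $F=-M(1-1_{\bar A})$, and let $M\to\infty$. This gives the large deviation bounds. For the last formula in (i), apply (a) and (d) to the penalties that equal $0$ on $\mathcal U(x)$, respectively $\mathcal U_0$, and $\infty$ elsewhere.

In (ii), condition (T) is trivial and the penalty is stable under conditioning. Use Theorem 4(a) and (c) in the same way. ∎

Thus for $r>0$, the upper bounds in both of Eckstein's theorems on Wasserstein-robust chains are always exact.

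### 6.4 Transport penalties

Let $E$ be compact, $\pi$ Feller, and $\kappa:E^2\to[0,\infty)$ continuous. Let $c(x,p)$ be the optimal transport cost from $\pi(x)$ to $p$ for the cost function $\kappa$, and let $c_0(p)$ be the cost from $\mu$ to $p$.

Then $c$ is bounded, jointly continuous and convex in $p$ [17]. Every deterministic path has finite cost, so every $\nu$ is surely admissible. Theorem 4(a) and (d) give
$$\lim_nV_n(F)=\sup_\nu\big(F(\nu)-I(\nu)\big)$$
for all weakly continuous $F$. On compact spaces, this is the Markov version of Lacker's optimal transport limit theorem [14], which was left open in [10].
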